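\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\ud}{{\: \rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Optimal growth conditions for the limit-point case]
{Optimal growth conditions for the limit-point case of fourth order differential operators with positive coefficients}
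\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We determine which growth conditions on the nonnegative coefficients of $y^{(4)} - (py')' + qy$ guarantee the
	limit-point case on the half-line. It is enough that $p = \calO(x^{5/2})$, or that $q = \calO(x^2)$, the other
	coefficient being arbitrary, and both exponents are optimal. The first condition improves Everitt's
	$p = \calO(x^2)$. We also find the sharp correction of the form $\exp(c \sqrt{\log x})$ to both bounds, and the
	critical oscillation of a variable leading coefficient beyond which the exponents drop.
\end{abstract}

\maketitle

\section{Introduction}
Let $r$, $p$ and $q$ be locally bounded measurable functions on $[0, \infty)$ such that for some constant $K \geq 1$,
\begin{equation}
	\label{eq:1}
	1 \leq r \leq K, \qquad p \geq 0, \qquad q \geq 0.
\end{equation}
They define the formally symmetric differential expression
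\begin{equation}
	\label{eq:2}
	L y = (r y'')'' - (p y')' + q y.
\end{equation}
For $\lambda \in \CC \setminus \RR$, the number $d$ of linearly independent square-integrable solutions of
$Ly = \lambda y$ does not depend on $\lambda$. It is called the \emph{deficiency index} of $L$, and it satisfies
$2 \leq d \leq 4$. If $d = 2$, then $L$ is in the \emph{limit-point} case, or briefly $L$ is \emph{limit-$2$}. This is the
case in which self-adjoint realizations of $L$ require no boundary condition at infinity. For the general theory see the
monographs \cite{Naimark1968}, \cite{KRZ1977} and \cite{Weidmann1987}.

In order two, positivity alone decides the matter. By Weyl's theorem \cite{Weyl1910}, the expression $-(py')' + qy$ with
$p > 0$ and $q \geq 0$ is limit-point, however large or irregular the coefficients are. In order four the basic result is
due to Everitt \cite{Everitt1968}: if $r \equiv 1$, then $L$ is limit-$2$ for every $q \geq 0$, provided that
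\begin{equation}
	\label{eq:3}
	p(x) = \calO(x^2).
\end{equation}
Many criteria followed, see e.g. \cite{Eastham1971}, \cite{Hinton1972}, \cite{Devinatz1973} and \cite{Atkinson1975}. They
treat variable leading coefficients, coefficients of either sign, and conditions of interval or integral type. To our
knowledge, none of them admits a larger exponent in \eqref{eq:3} when $q \geq 0$ is arbitrary and no regularity is imposed.

In a different direction, Kauffman \cite{Kauffman1976} connected the problem with oscillation theory, and proved that
$L$ is limit-$2$ when $r \equiv 1$ and $p, q$ belong to a class containing all nonnegative polynomials. He also discovered
that expressions with positive coefficients need not be limit-point, see \cite{Kauffman1977} and the extension in
\cite{Schultze1992}. These examples have order at least six, so they say nothing about the growth admissible in
\eqref{eq:2}.

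In this article we solve the problem of finding the optimal form of \eqref{eq:3}. We also solve the dual problem, in which
$q$ is restricted and $p$ is arbitrary. On the scale of powers the answer reads as follows.
\begin{theorem}
	\label{thm:A}
	Let $r \equiv 1$ and $p, q \geq 0$. If
	\[
		p(x) = \calO(x^{5/2}), \qquad\text{or}\qquad q(x) = \calO(x^2),
	\]
	then $L$ is limit-$2$. On the other hand, there are smooth functions $p, q \geq 0$ satisfying
	\[
		p(x) = \calO(x^{5/2 + \eps}), \qquad\text{and}\qquad q(x) = \calO(x^{2 + \eps})
	\]
	for every $\eps > 0$, such that $L$ is not limit-$2$.
\end{theorem}

Theorem \ref{thm:A} is a consequence of two finer results, which allow a variable leading coefficient. Their statements
need some notation. For $x \geq 1$ we put
\[
	P(x) = 1 + \frac{1}{x} \int_0^x p(t) \ud t, \qquad
	Q(x) = 1 + \esssup_{0 \leq t \leq x} q(t),
\]
and we measure the growth of the pair $(p, q)$ by
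\begin{equation}
	\label{eq:4}
	\Gamma(x) = \min\bigg\{ \bigg(\frac{P(x)}{x}\bigg)^{2/3}, \ Q(x)^{1/2} \bigg\}.
\end{equation}
Each of the two sufficient conditions in Theorem \ref{thm:A} implies that $\Gamma(x) = \calO(x)$. With the constant $K$ from
\eqref{eq:1} we associate
\begin{equation}
	\label{eq:5}
	\sigma = \bigg( \frac{2 (1 + \sqrt{K})}{K^{3/2}} \bigg)^{1/3}.
\end{equation}
This is a decreasing function of $K$. It equals $2^{2/3}$ for $K = 1$, and it equals $1$ at a unique point
$K_* \approx 3.13$. For $K < K_*$ we set
\[
	\beta = \sqrt{\log \sigma}.
\]
\begin{theorem}
	\label{thm:B}
	Suppose that \eqref{eq:1} holds with $K < K_*$. Then $L$ is limit-$2$ under either of the following conditions:
	\begin{enumerate}[(a)]
		\item $\displaystyle \liminf_{x \to \infty} \Gamma(x)/x < \infty$;
		\item $\Gamma(x) = \calO\big(x \exp(\gamma \sqrt{\log x}) \big)$ for some $\gamma < 4 \beta$.
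	\end{enumerate}
\end{theorem}
The conclusion fails for $\gamma = 4\beta$, even if both terms of the minimum in \eqref{eq:4} obey the bound.
\begin{theorem}
	\label{thm:C}
	Let $1 \leq K < K_*$. There are smooth functions $r$, $p$, $q$ satisfying \eqref{eq:1} and
	\[
		p(x) \leq x^{5/2} \exp\big(6 \beta \sqrt{\log x}\big), \qquad
		q(x) \leq x^2 \exp\big(8 \beta \sqrt{\log x}\big), \qquad x \geq 1,
	\]
	such that $L$ is not limit-$2$.
\end{theorem}
For $K = 1$ we have $6\beta = \sqrt{24 \log 2}$. Thus, in Everitt's setting, the condition
\[
	p(x) = \calO\Big(x^{5/2} \exp\big(c \sqrt{\log x}\big)\Big)
\]
guarantees the limit-$2$ case for all $q \geq 0$ if and only if $c < \sqrt{24 \log 2}$. In the same way,
\[
	q(x) = \calO\Big(x^{2} \exp\big(c \sqrt{\log x}\big)\Big)
\]
guarantees it for all $p \geq 0$ if and only if $c < \frac{4}{3} \sqrt{24 \log 2}$.

Our last theorem shows that the constant $K_*$ cannot be increased either.
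\begin{theorem}
	\label{thm:D}
	Let $K > K_*$. There are $\mu < \frac{5}{2}$, $\nu < 2$, and smooth functions $r$, $p$, $q$ satisfying \eqref{eq:1},
	$p(x) = \calO(x^\mu)$ and $q(x) = \calO(x^\nu)$, such that $L$ is not limit-$2$.
\end{theorem}
We do not treat the case $K = K_*$, nor do we compute the critical exponents for $K > K_*$.

We now describe the method. If $L$ is not limit-$2$, then after adding a constant to $q$ one finds a square-integrable
solution of $Ly = 0$ with $y(0) = y'(0) = 0$. The usual argument estimates its Dirichlet integral with the help of a cut-off
function, and this is where \eqref{eq:3} is needed. Instead, we study the graph of $y$, in the spirit of Leighton and Nehari
\cite{LeightonNehari1958} and of Kauffman \cite{Kauffman1976}. The graph consists of infinitely many arches, and
the main observation is that at consecutive zeros $a_k$ and $a_{k+1}$,
\begin{equation}
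	\label{eq:6}
	|y'(a_{k+1})| \geq \sigma |y'(a_k)|,
\end{equation}
whatever $p$ and $q$ are. Hence, for $K < K_*$, the solution leaves the axis more and more steeply. To stay small it has to
be stopped quickly, which requires $q$ to be large, and then it has to be kept almost constant, which requires $p$ to be
large. This produces the exponents $2$ and $\frac{5}{2}$. Many short arches are penalized by \eqref{eq:6}, while on a long
arch the solution keeps its size for too long. The balance between these two effects gives the factor
$\exp(c\sqrt{\log x})$. The examples are obtained by joining, at rapidly changing scales, arches for which \eqref{eq:6} is
almost an equality.

Section \ref{sec:def} fixes the terminology and reduces the problem to the study of a single solution. In Section
\ref{sec:shape} we prove \eqref{eq:6} together with a lower bound for the height of an arch. Theorem \ref{thm:B} is
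deduced in Section \ref{sec:crit}. Section \ref{sec:sharp} contains the construction leading to Theorems \ref{thm:C} and
\ref{thm:D}.

\subsection*{Notation}
The relation $U \lesssim V$ means that $U \leq C V$ for a constant $C$ independent of the running variables and indices.
It may depend on the data fixed in the statement being proved. For $t \in \RR$ we put $t^+ = \max\{t, 0\}$.

\section{Definitions}
\label{sec:def}
Since the coefficients are only measurable, \eqref{eq:2} is understood in terms of the \emph{quasi-derivatives}
\[
	m = r y'', \qquad\text{and}\qquad z = m' - p y'.
\]
Namely, $y$, $y'$, $m$ and $z$ are required to be locally absolutely continuous, and $Ly = z' + qy$. The equation $Ly = 0$
is then equivalent to the system
\begin{equation}
	\label{eq:7}
	Y' = \calA Y, \qquad\text{where}\qquad
	Y =
	\begin{pmatrix}
		y \\ y' \\ m \\ z
	\end{pmatrix},
	\qquad
	\calA =
	\begin{pmatrix}
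		0 & 1 & 0 & 0 \\
		0 & 0 & 1/r & 0 \\
		0 & p & 0 & 1 \\
		-q & 0 & 0 & 0
	\end{pmatrix}.
\end{equation}
From now on, a \emph{solution} is a real solution of $Ly = 0$.

The \emph{maximal operator} $H_{\max}$ acts as $L$ on all $y \in L^2(0, \infty)$ for which $Ly$ is defined and belongs to
$L^2(0, \infty)$. The \emph{minimal operator} $H_{\min}$ is the closure of its restriction to functions with compact support
in $(0, \infty)$. We use the following classical facts, see \cite[\S 17]{Naimark1968} or \cite{Weidmann1987}. The operator
$H_{\min}$ is symmetric with deficiency indices $(d, d)$, and $H_{\min}^* = H_{\max}$. If $H_{\min} \geq 1$, then
$\dim \ker H_{\max} = d$. If $d = 2$, then
\begin{equation}
	\label{eq:8}
	\Dom(H_{\min}) = \big\{ y \in \Dom(H_{\max}) : Y(0) = 0 \big\}.
\end{equation}

For a real function $y$ we set
\[
	F_y = y' m - y z.
\]
Differentiating, we get
\begin{equation}
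	\label{eq:9}
	F_y' = r (y'')^2 + p (y')^2 + q y^2 - y \cdot Ly.
\end{equation}
In particular, if $y$ vanishes for large $x$, then
\begin{equation}
	\label{eq:10}
	\int_0^\infty y \cdot Ly \ud x \geq F_y(0) + \int_0^\infty q y^2 \ud x.
\end{equation}
We call a solution \emph{expanding} if $F_y > 0$ on $(0, \infty)$. The following reduction is standard.

\begin{proposition}
	\label{prop:1}
	Suppose that \eqref{eq:1} holds.
	\begin{enumerate}[(i)]
		\item If $q \geq 1$ and $L$ is not limit-$2$, then there is an expanding solution $y \in L^2(0, \infty)$ with
		$y(0) = 0$.
		\item If the coefficients are smooth and there is a solution $y \in L^2(0, \infty)$ with $F_y(x_0) > 0$ for some
		$x_0 \geq 0$, then $L$ is not limit-$2$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	(i) By \eqref{eq:10} we have $H_{\min} \geq 1$, so the square-integrable solutions form a space of dimension $d \geq 3$.
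	It contains $y \not\equiv 0$ with $y(0) = y'(0) = 0$. By \eqref{eq:9},
	$F_y(x) \geq \int_0^x (y'')^2$. If this integral were zero for some $x > 0$, then $Y$ would vanish on $[0, x]$, and hence
	everywhere.

	(ii) The number $d$ does not depend on the left endpoint of the half-line, so we may take $x_0 = 0$. Suppose that
	$d = 2$. Let $\chi$ be a real smooth function equal to $1$ near $0$ and vanishing for large $x$. By \eqref{eq:8},
	$(1-\chi) y$ is the limit in the graph norm of real functions $f_j$ with compact support in $(0, \infty)$. Applying
	\eqref{eq:10} to $\chi y + f_j$ and letting $j \to \infty$, we obtain $0 \geq F_y(0)$, a contradiction.
\end{proof}

\section{Shape of expanding solutions}
\label{sec:shape}
In this section \eqref{eq:1} holds with an arbitrary $K \geq 1$. It is convenient to introduce
$\omega = (1 + \sqrt{K})^{-1}$, so that
\begin{equation}
	\label{eq:11}
	\frac{1}{K} = \frac{\omega^2}{(1-\omega)^2}, \qquad\text{and}\qquad
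	\sigma^3 = \frac{2 \omega^2}{(1-\omega)^3}.
\end{equation}

\subsection{From a maximum to a zero}
\begin{lemma}
	\label{lem:1}
	Let $y$ be an expanding solution, and let $c > 0$ be such that
	\[
		A = y(c) > 0, \qquad y'(c) = 0, \qquad m(c) \leq 0.
	\]
	Then $W = -z(c)$ is positive, and $y$ has a first zero $b$ in $(c, \infty)$. The function $y$ is concave on $[c, b]$, and
	both $y'(b)$ and $z(b)$ are negative. Moreover,
	\begin{equation}
		\label{eq:12}
		(b-c)^3 \leq \frac{6 K A}{W}, \qquad\text{and}\qquad
		A^2 W \leq \frac{8}{9} \bigg( \frac{|y'(b)|}{\sigma} \bigg)^3.
	\end{equation}
\end{lemma}
\begin{proof}
	Since $F_y(c) = AW$, we have $W > 0$. Let $[c, b)$ be the maximal interval, possibly infinite, on which $y > 0$. On this
	interval $z' = -qy \leq 0$, thus $z \leq -W$. The functions $u = -y'$ and $n = -m$ satisfy
	\[
		u' = \frac{n}{r}, \qquad n' = pu - z, \qquad u(c) = 0, \qquad n(c) \geq 0.
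	\]
	The coefficients, the forcing term $-z$ and the initial data of this linear system are nonnegative, so successive
	approximations show that $u, n \geq 0$ on $[c, b)$. Consequently $y$ is concave there, and $n' \geq W$. Integrating, we
	get
	\[
		n(x) \geq W (x - c), \qquad u(x) \geq \frac{W (x-c)^2}{2K}, \qquad y(x) \leq A - \frac{W (x-c)^3}{6K}.
	\]
	Hence $b < \infty$, and all the assertions follow except for the second inequality in \eqref{eq:12}.

	To prove it, we set $s = u(b)$ and
	\[
		N(x) = \bigg( 2 W \int_c^x n(t) \ud t \bigg)^{1/2}, \qquad x \in [c, b].
	\]
	Since $(n^2)' \geq 2 W n = (N^2)'$, we have $n \geq N$, and so $N' = W n / N \geq W$ on $(c, b]$. Therefore
	\begin{equation}
		\label{eq:13}
		W A = W \int_c^b u \ud x \leq \int_c^b u N' \ud x.
	\end{equation}
	Let $R = N(b)$. From $(N^2)' = 2 W r u'$ and $1 \leq r \leq K$ we obtain two bounds,
	\[
		u \leq \frac{N^2}{2W}, \qquad\text{and}\qquad u \leq s - \frac{R^2 - N^2}{2KW}.
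	\]
	In \eqref{eq:13} we use the first one where $N \leq \omega R$, and the second one elsewhere. In view of \eqref{eq:11},
	this gives
	\begin{align*}
		W A
		&\leq \frac{\omega^3 R^3}{6W} + (1-\omega) s R - \frac{(1-\omega)^2 (2 + \omega) R^3}{6KW} \\
		&= (1-\omega) s R - \frac{\omega^2 R^3}{3W}.
	\end{align*}
	The maximum of the last expression over $R \geq 0$ equals $\frac{2}{3} \omega^{-1} (1-\omega)^{3/2} s^{3/2} W^{1/2}$.
	Thus
	\[
		A^2 W \leq \frac{4}{9} \cdot \frac{(1-\omega)^3}{\omega^2} s^3 = \frac{8}{9} \cdot \frac{s^3}{\sigma^3}. \qedhere
	\]
\end{proof}

\subsection{From a zero to a maximum}
\begin{lemma}
	\label{lem:2}
	Let $y$ be an expanding solution, and let $0 < a < c < \infty$ be such that
	\[
		y(a) = 0, \qquad z(a) \geq 0, \qquad y' > 0 \text{ on } [a, c), \qquad y'(c) = 0.
	\]
	Put $s = y'(a)$. Then $m(c) \leq 0$ and
	\begin{equation}
		\label{eq:14}
		- y(c)^2 z(c) \geq \tfrac{8}{9} s^3.
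	\end{equation}
	Moreover, if $X \geq 1$ and $T > 0$ satisfy $a + 2T \leq X$ and $a + 2T < c$, then
	\begin{equation}
		\label{eq:15}
		y(a + 2T) \geq (18 K)^{-1/3} \frac{s T}{X \sqrt{\Gamma(X)}}.
	\end{equation}
\end{lemma}
\begin{proof}
	If $m(c) > 0$, then $y'$ is strictly increasing near $c$, which is impossible. Notice also that $m(a) > 0$, because
	$F_y(a) = s \, m(a)$, and that $z$ is non-increasing on $[a, c]$. The rest of the proof relies on the following
	alternative.
	\begin{claim}
		\label{clm:1}
		For each $x \in (a, c]$, at least one of the inequalities
		\[
			y(x) \geq \tfrac{2}{3} s (x - a), \qquad -y(x)^2 z(x) \geq \tfrac{8}{9} s^3
		\]
		is true. For $x = c$ the second one is true.
	\end{claim}
	Let $W = (-z(x))^+$. On $[a, x]$ we have $m' = z + p y' \geq -W$. Since $m(a) > 0$ and $r \geq 1$, it follows that
	$y''(a + t) \geq -Wt$ for almost all $t \in [0, x - a]$. Hence, for all $t$ in this interval,
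	\[
		y'(a + t) \geq s - \tfrac{1}{2} W t^2, \qquad\text{and}\qquad
		y(x) \geq y(a + t) \geq s t - \tfrac{1}{6} W t^3.
	\]
	If $W (x-a)^2 < 2s$, then $t = x - a$ gives the first inequality, and also $y'(x) > 0$, so that $x \neq c$. Otherwise,
	$t = \sqrt{2s/W}$ gives the second inequality. This proves the claim, and with it \eqref{eq:14}.

	We turn to \eqref{eq:15}, and we first estimate $y$ in terms of $q$. Let $t = \min\{T, Q(X)^{-1/4}\}$. Since
	$z(a) \geq 0$ and $y$ is increasing,
	\[
		-z(a + t) \leq \int_a^{a+t} q y \ud x \leq t \, Q(X) \, y(a+t) \leq t^{-3} y(a+t).
	\]
	Thus, in both cases of Claim \ref{clm:1} we have $y(a+t) \geq \frac{2}{3} s t$. As $X \geq \max\{1, T\}$ and
	$Q(X) \geq 1$, we obtain
	\begin{equation}
		\label{eq:16}
		y(a + 2T) \geq \frac{2}{3} \cdot \frac{sT}{X} Q(X)^{-1/4}.
	\end{equation}

	Next, we estimate $y$ in terms of $p$. Let $I = [a + T, a + 2T]$. We are going to show that
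	\begin{equation}
		\label{eq:17}
		y(a+2T)^3 \geq \frac{2}{9} \cdot \frac{s^3 T^3}{4K + T \int_I p \ud x}.
	\end{equation}
	This is clear if $y(a+T) \geq \frac{2}{3} s T$. Otherwise, by Claim \ref{clm:1}, the number $W = -z(a+T)$ satisfies
	$y(a+T)^2 W \geq \frac{8}{9} s^3$. The function $u = y'$ is positive on $I$, and
	\[
		-(r u')' + p u = -z \geq W \qquad\text{on } I.
	\]
	Let $\phi$ be the tent function vanishing at the endpoints of $I$ and equal to $1$ at its midpoint. As in Picone's
	identity, we multiply by $\phi^2/u$ and integrate by parts to get
	\[
		W \int_I \frac{\phi^2}{u} \ud x
		\leq
		\int_I \bigg( r (\phi')^2 - r \Big( \phi' - \frac{\phi u'}{u} \Big)^2 + p \phi^2 \bigg) \ud x
		\leq \frac{4K}{T} + \int_I p \ud x.
	\]
	By the Cauchy--Schwarz inequality,
	\[
		\frac{T^2}{4} = \bigg( \int_I \phi \ud x \bigg)^2
		\leq \int_I u \ud x \int_I \frac{\phi^2}{u} \ud x
		\leq \frac{y(a + 2T)}{W} \bigg( \frac{4K}{T} + \int_I p \ud x \bigg).
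	\]
	Since $W^{-1} \leq \frac{9}{8} s^{-3} y(a+2T)^2$, we arrive at \eqref{eq:17}. The denominator in \eqref{eq:17} does not
	exceed $4 K X^2 P(X)$, therefore
	\[
		y(a+2T) \geq (18K)^{-1/3} \frac{sT}{X} \bigg( \frac{X}{P(X)} \bigg)^{1/3}.
	\]
	Together with \eqref{eq:16}, this is \eqref{eq:15}.
\end{proof}

\subsection{Square-integrable solutions}
\begin{proposition}
	\label{prop:2}
	Suppose that there is an expanding solution $y \in L^2(0, \infty)$ with $y(0) = 0$. Then there are points
	$0 < a_0 < c_0 < a_1 < c_1 < \ldots$ tending to infinity, such that the lengths $\ell_k = c_k - a_k$ and
	$\tau_k = a_{k+1} - c_k$ satisfy
	\begin{equation}
		\label{eq:18}
		\tau_k \lesssim \sigma^{-2k/3},
	\end{equation}
	and
	\begin{equation}
		\label{eq:19}
		\ell_k T^2 \lesssim \sigma^{-2k} X^2 \Gamma(X)
	\end{equation}
	whenever $0 < T \leq \frac{1}{3} \ell_k$ and $X \geq \max\{1, a_k + 2T\}$.
\end{proposition}
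\begin{proof}
	Since $y(0) = 0$, $y \not\equiv 0$ and $y \in L^2(0, \infty)$, the function $|y|$ has a positive local maximum. At this
	point Lemma \ref{lem:1} applies to $y$ or to $-y$, and yields a zero $a_0 > 0$ with $y'(a_0) z(a_0) > 0$.

	Suppose that $a_k$ is a zero of $y$ with $y'(a_k) z(a_k) > 0$, and put $s_k = |y'(a_k)|$. As $|y|$ cannot increase on
	the whole of $(a_k, \infty)$, there is a first zero $c_k$ of $y'$ to the right of $a_k$. We apply Lemma \ref{lem:2}, and
	then Lemma \ref{lem:1}, to $y$ or to $-y$. In this way we find the next zero $a_{k+1}$, which again satisfies
	$y'(a_{k+1}) z(a_{k+1}) > 0$. The points $a_k$ and $c_k$ cannot have a finite limit, because there $y$, $y'$, and hence
	$F_y$, would vanish.

	Let $A_k = |y(c_k)|$ and $W_k = |z(c_k)|$. By \eqref{eq:14} and \eqref{eq:12},
	\[
		\tfrac{8}{9} s_k^3 \leq A_k^2 W_k \leq \tfrac{8}{9} \sigma^{-3} s_{k+1}^3.
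	\]
	This proves \eqref{eq:6}, and so $s_k \geq \sigma^k s_0$. Moreover,
	$\tau_k^3 \leq 6 K A_k / W_k \lesssim A_k^3 / s_k^3$. Since $|y|$ is concave on $[c_k, a_{k+1}]$, we get
	\[
		s_k^2 \tau_k^3 \lesssim A_k^2 \tau_k \leq 3 \int_{c_k}^{a_{k+1}} y^2 \ud x \lesssim 1,
	\]
	which gives \eqref{eq:18}. Finally, $|y|$ is increasing on $[a_k + 2T, c_k]$, an interval of length at least
	$\frac{1}{3} \ell_k$. Therefore $\ell_k \, y(a_k + 2T)^2 \lesssim 1$, and \eqref{eq:19} follows from \eqref{eq:15}.
\end{proof}

\section{Limit-point criteria}
\label{sec:crit}
For $K < K_*$ we have $\sigma = e^{\beta^2} > 1$. We show that under the hypotheses of Theorem \ref{thm:B} the arches from
Proposition \ref{prop:2} are too short to cover a half-line.

\begin{proof}[Proof of Theorem \ref{thm:B}]
	Replacing $q$ by $q + 1$ affects neither $d$ nor the conditions (a) and (b). Suppose that $L$ is not limit-$2$. By
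	Proposition \ref{prop:1}(i), Proposition \ref{prop:2} is applicable, and we keep its notation.

	Assume (a). Then there is an unbounded set $S \subset [1, \infty)$ on which $\Gamma(X) \lesssim X$. For $X \in S$ and $k$
	such that $a_k < X$, let $\ell_k(X) = \min\{c_k, X\} - a_k$. Taking $T = \frac{1}{3} \ell_k(X)$ in \eqref{eq:19}, we get
	\[
		\ell_k(X) \lesssim \sigma^{-2k/3} X.
	\]
	Hence, by \eqref{eq:18}, there is $C > 0$ such that for all $j \geq 0$ and $X \in S$,
	\[
		X \leq a_j + \sum_{k \geq j, \ a_k < X} \big( \ell_k(X) + \tau_k \big)
		\leq a_j + C \sigma^{-2j/3} X.
	\]
	Choosing $j$ with $C \sigma^{-2j/3} \leq \frac{1}{2}$, we see that $S$ is bounded, a contradiction.

	Assume (b). We may suppose that $\gamma > 0$, and we consider only those $k$ for which $a_k > 1$. Let
	\[
		\xi_k = \frac{\ell_k}{a_k}, \qquad\text{and}\qquad t_k = \sqrt{\log a_k}.
	\]
	We use \eqref{eq:19} with $X = 2 a_k$ and $T = \frac{1}{3} \min\{\ell_k, a_k\}$. Since
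	$\Gamma(2a_k) \lesssim a_k e^{\gamma t_k}$, we obtain
	\begin{equation}
		\label{eq:20}
		\min\{\xi_k, \xi_k^3\} \lesssim \exp\big(\gamma t_k - 2 \beta^2 k\big).
	\end{equation}
	On the other hand, $a_{k+1} = a_k + \ell_k + \tau_k$, thus
	\begin{equation}
		\label{eq:21}
		t_{k+1}^2 - t_k^2 \leq \log(1 + \xi_k) + \tau_k.
	\end{equation}
	\begin{claim}
		\label{clm:2}
		We have $\lim_{k \to \infty} t_k / k = 0$.
	\end{claim}
	Indeed, by \eqref{eq:18} and \eqref{eq:20}, the right-hand side of \eqref{eq:21} is at most
	$(\gamma t_k - 2\beta^2 k)^+ + C$. Dividing by $2 t_k$, we get
	\begin{equation}
		\label{eq:22}
		t_{k+1} - t_k \leq \bigg( \frac{\gamma}{2} - \beta^2 \frac{k}{t_k} \bigg)^+ + \frac{C}{2 t_k}.
	\end{equation}
	Let $\rho = \limsup_{k \to \infty} t_k / k$. By the Stolz--Ces\`aro inequality,
	$\rho \leq \limsup_{k \to \infty} (t_{k+1} - t_k)$. Since $t_k \to \infty$, \eqref{eq:22} shows that $\rho$ is finite. If
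	$\rho > 0$, it also shows that $\rho \leq \frac{1}{2} \gamma - \beta^2 / \rho$. But then
	\[
		\gamma \geq 2 \bigg( \rho + \frac{\beta^2}{\rho} \bigg) \geq 4 \beta,
	\]
	contrary to our assumption. The claim is proved.

	By Claim \ref{clm:2} and \eqref{eq:20}, the sequence $(\xi_k)$ decays exponentially. Hence the right-hand side of
	\eqref{eq:21} is summable, and $(a_k)$ is bounded. This contradiction completes the proof.
\end{proof}

\begin{remark}
	Adding a constant to $q$ does not change $d$, so in Theorem \ref{thm:B} it is enough that $q$ is bounded from below.
	Observe also that $p$ enters only through its mean values, and that in (a) they are needed only along a sequence. For
	instance, if $r \equiv 1$ and
	\[
		\liminf_{x \to \infty} x^{-7/2} \int_0^x p(t) \ud t < \infty,
	\]
	then $L$ is limit-$2$ for every $q \geq 0$.
\end{remark}

\section{Sharpness of the criteria}
\label{sec:sharp}
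\subsection{Auxiliary results}
We say that a function is \emph{piecewise smooth} if it is locally bounded, and smooth outside a set without finite
accumulation points. The next lemma, a routine application of asymptotic integration (cf. \cite[Chapter 1]{Eastham1989}),
allows us to work with such coefficients.

\begin{lemma}
	\label{lem:3}
	Let $r$, $p$, $q$ be piecewise smooth functions satisfying \eqref{eq:1}. Suppose that there is a solution
	$y \in L^2(0, \infty)$ with $F_y(x_0) > 0$ for some $x_0 \geq 0$. Then there are smooth functions
	\[
		1 \leq \tilde{r} \leq r, \qquad 0 \leq \tilde{p} \leq p, \qquad 0 \leq \tilde{q} \leq q,
	\]
	for which the expression \eqref{eq:2} is not limit-$2$.
\end{lemma}
\begin{proof}
	Let $\chi$ be a smooth function with values in $[0, 1]$ which vanishes near every point where one of the coefficients is
	not smooth. We put
	\[
		\tilde{r} = 1 + \chi \cdot (r - 1), \qquad \tilde{p} = \chi p, \qquad \tilde{q} = \chi q,
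	\]
	and we denote by $\tilde{\calA}$ the corresponding matrix in \eqref{eq:7}. Let $\Phi$ be the fundamental matrix of the
	original system equal to the identity at $0$, and let $E = \Phi^{-1} (\tilde{\calA} - \calA) \Phi$. Then $E$ is locally
	bounded uniformly in $\chi$, and it vanishes where $\chi = 1$. Hence, given $\delta \in (0, \frac{1}{2})$, we can choose
	$\chi$ so that
	\[
		\int_0^\infty e^x \Big( \max_{0 \leq t \leq x} \|\Phi(t)\| \Big) \|E(x)\| \ud x \leq \delta.
	\]
	By the contraction principle, the equation
	\[
		Z(x) = Y(0) - \int_x^\infty E(t) Z(t) \ud t
	\]
	has a continuous solution with $\|Z(x)\| \leq 2 \|Y(0)\|$. The function $\tilde{Y} = \Phi Z$ satisfies
	$\tilde{Y}' = \tilde{\calA} \tilde{Y}$, and
	\[
		\| \tilde{Y}(x) - Y(x) \| \leq 2 \delta \|Y(0)\| e^{-x}.
	\]
	So its first component $\tilde{y}$ is square-integrable, and $F_{\tilde{y}}(x_0) > 0$ if $\delta$ is small. It remains to
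	apply Proposition \ref{prop:1}(ii).
\end{proof}

We now construct one arch for which \eqref{eq:6} is almost an equality. In the statement, $T$ is essentially the length of
the arch, $h$ is the length scale of its two steep ends, and $\eps$ is the accuracy.

\begin{proposition}
	\label{prop:3}
	For each $K \geq 1$ there are $\eps_0 \in (0, \frac{1}{7}]$ and $C_0 \geq 1$ with the following property. Let
	$0 < \eps \leq \eps_0$, $0 < h \leq 1$, $a \geq 1$ and $T \geq 1$, and suppose that
	\begin{equation}
		\label{eq:23}
		s > 0, \qquad 0 \leq m_0 \leq \frac{\eps s}{h}, \qquad 0 \leq z_0 \leq \frac{s}{h^2}.
	\end{equation}
	Then there are $b \in [a + T, a + T + C_0 h]$ and piecewise smooth coefficients on $[a, b]$ with
	\begin{equation}
		\label{eq:24}
		r(x) \in \{1, K\}, \qquad
		0 \leq p(x) \leq \frac{C_0 x^2}{a \eps^2 h^3}, \qquad
		0 \leq q(x) \leq \frac{C_0}{\eps^2 h^4},
	\end{equation}
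	such that the solution with $Y(a) = (0, s, m_0, z_0)^t$ satisfies $|y| \leq C_0 s h$ on $[a, b]$, and
	$Y(b) = -(0, \hat{s}, \hat{m}, \hat{z})^t$ where
	\begin{equation}
		\label{eq:25}
		0 < \hat{s} \leq (\sigma + C_0 \eps) s, \qquad
		0 < \hat{m} \leq \frac{C_0 \hat{s}}{h}, \qquad
		0 < \hat{z} \leq \frac{C_0 \hat{s}}{h^2}.
	\end{equation}
\end{proposition}
\begin{proof}
	By linearity we may assume that $s = 1$. Let $W = 2 h^{-2}$. All the constants implied by the symbol $\calO$ in this
	proof depend only on $K$. The arch consists of three parts.

	\emph{The rise.} Let $x_1 = a + (1 - \eps) h$. On $[a, x_1]$ we take $r = 1$ and $p = 0$, and we write $t = x - a$. We
	define $y$ by the given initial data and by
	\[
		y''' = z = z_0 - (z_0 + W) \min\Big\{1, \frac{t^2}{\eps^2 h^2} \Big\}.
	\]
	Then $0 \leq z + W \leq 3 h^{-2}$, and $z = -W$ for $t \geq \eps h$. Using \eqref{eq:23}, three integrations give
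	\begin{equation}
		\label{eq:26}
		0 \leq y'' + \frac{2t}{h^2} \leq \frac{4\eps}{h}, \qquad
		0 \leq y' - 1 + \frac{t^2}{h^2} \leq 4 \eps, \qquad
		0 \leq y - t + \frac{t^3}{3h^2} \leq 4 \eps h.
	\end{equation}
	In particular, $y \geq \frac{2}{3} t$. Since $0 \leq -z' \leq 6 t \eps^{-2} h^{-4}$, the function $y$ solves $Ly = 0$ with
	$q = -z'/y$, and $0 \leq q \leq 9 \eps^{-2} h^{-4}$. By \eqref{eq:26},
	\begin{equation}
		\label{eq:27}
		y(x_1) = \big(\tfrac{2}{3} + \calO(\eps)\big) h, \qquad
		\eps \leq y'(x_1) \leq 6 \eps, \qquad
		\frac{2 - 6\eps}{h} \leq -y''(x_1) \leq \frac{2}{h}.
	\end{equation}

	\emph{The plateau.} Let $x_2 = x_1 + T$. On $[x_1, x_2]$ we take $r = 1$ and $q = 0$, and we write $t = x - x_1$. We
	continue $y$ by prescribing its derivative,
	\[
		y' = u = v \Big(1 + \frac{t}{a}\Big)^{-2} + B e^{-t/\delta}, \qquad\text{where}\qquad v = \frac{\eps h}{2a}.
	\]
	The functions $y'$ and $y''$ are continuous at $x_1$ exactly when
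	\[
		B = y'(x_1) - v, \qquad\text{and}\qquad \frac{B}{\delta} = -y''(x_1) - \frac{2v}{a},
	\]
	and this defines $B$ and $\delta$. Since $0 < v \leq \frac{1}{2} \eps$ and $\eps \leq \frac{1}{7}$, \eqref{eq:27} yields
	\[
		\frac{\eps}{2} \leq B \leq 6 \eps, \qquad
		\frac{1}{h} \leq \frac{B}{\delta} \leq \frac{2}{h}, \qquad
		\frac{\eps h}{4} \leq \delta \leq 6 \eps h.
	\]
	Let $p = (u'' + W)/u$. Then $z = u'' - pu = -W$, so $z$ is continuous at $x_1$ and $Ly = 0$. Both $u$ and $u''$ are
	positive, and $a + t \leq x$. Therefore
	\[
		0 < p \leq \frac{6}{a^2} + \frac{1}{\delta^2} + \frac{W}{v} \Big(1 + \frac{t}{a}\Big)^2
		\leq 6 + \frac{16}{\eps^2 h^2} + \frac{4 x^2}{a \eps h^3}
		\leq \frac{26 x^2}{a \eps^2 h^3}.
	\]
	On the plateau $y$ increases by at most $v a + B \delta = \calO(\eps h)$. Moreover, $T/\delta \geq (6\eps)^{-1}$. Hence
	\begin{equation}
		\label{eq:28}
		y(x_2) = \big(\tfrac{2}{3} + \calO(\eps)\big) h, \qquad
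		y'(x_2) = \calO(\eps), \qquad
		m(x_2) = \calO(\eps / h), \qquad
		z(x_2) = -W.
	\end{equation}

	\emph{The fall.} For $x > x_2$ we write $\theta = (x - x_2)/h$. Let $\theta_* = (2\omega^2)^{-1/3}$. We take
	$p = q = 0$, and
	\[
		r =
		\begin{cases}
			1 & \text{if } \theta \leq \omega \theta_*, \\
			K & \text{otherwise.}
		\end{cases}
	\]
	We continue $y$ as a solution and put $y(x) = h \eta(\theta)$. Then $z = -W$, and by \eqref{eq:28},
	\begin{equation}
		\label{eq:29}
		r \eta'' = h m = -2\theta + \calO(\eps), \qquad
		\eta(0) = \tfrac{2}{3} + \calO(\eps), \qquad \eta'(0) = \calO(\eps).
	\end{equation}
	Thus $\eta = \eta_0 + \calO(\eps)$ in $C^1([0, 2\theta_*])$, where $\eta_0$ solves \eqref{eq:29} with the error terms
	removed. Using \eqref{eq:11}, we compute
	\[
		\frac{2}{3} - \eta_0(\theta_*)
		= \int_0^{\theta_*} \frac{2\theta(\theta_* - \theta)}{r} \ud \theta
		= \theta_*^3 \bigg( \omega^2 - \frac{2\omega^3}{3} + \frac{(1-\omega)^2(1 + 2\omega)}{3K} \bigg)
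		= \frac{4}{3} \omega^2 \theta_*^3 = \frac{2}{3},
	\]
	and
	\[
		-\eta_0'(\theta_*) = \int_0^{\theta_*} \frac{2\theta}{r} \ud \theta
		= \theta_*^2 \bigg( \omega^2 + \frac{1 - \omega^2}{K} \bigg)
		= \frac{2\omega^2 \theta_*^2}{1 - \omega} = \sigma.
	\]
	So $\theta_*$ is a simple zero of $\eta_0$. If $\eps_0$ is small enough, then $\eta$ has a zero
	$\theta_1 = \theta_* + \calO(\eps)$ in $(0, 2\theta_*)$. We end the arch at $b = x_2 + h \theta_1$. Since $\eta_0'$ is
	Lipschitz continuous,
	\[
		\hat{s} = \sigma + \calO(\eps), \qquad
		\hat{m} = \frac{2\theta_* + \calO(\eps)}{h}, \qquad
		\hat{z} = \frac{2}{h^2}.
	\]
	This implies \eqref{eq:25} for small $\eps_0$ and large $C_0$. Finally, $0 \leq b - a - T \leq (1 + 2\theta_*) h$, and
	$y = \calO(h)$ on each of the three parts.
\end{proof}

\begin{corollary}
	\label{cor:1}
	Let $(\eps_k : k \geq k_0)$, $(h_k : k \geq k_0)$ and $(X_k : k \geq k_0)$ be sequences of positive numbers such that
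	for all $k \geq k_0$,
	\begin{equation}
		\label{eq:30}
		\eps_k \leq \eps_0, \qquad h_k \leq 1 \leq X_k \leq X_{k+1} - 1, \qquad C_0 h_{k+1} \leq \eps_{k+1} h_k.
	\end{equation}
	Suppose that
	\begin{equation}
		\label{eq:31}
		\sum_{k = k_0}^\infty X_{k+1} h_k^2 \prod_{j = k_0}^{k-1} (\sigma + C_0 \eps_j)^2 < \infty.
	\end{equation}
	Then there are an increasing sequence of points $a_k \in [X_k, X_k + 2C_0]$ and smooth coefficients satisfying
	\eqref{eq:1}, such that $L$ is not limit-$2$, $p = q = 0$ on $[0, a_{k_0}]$, and
	\begin{equation}
		\label{eq:32}
		p(x) \leq \frac{C_0 x^2}{X_k \eps_k^2 h_k^3}, \qquad
		q(x) \leq \frac{C_0}{\eps_k^2 h_k^4}, \qquad x \in (a_k, a_{k+1}].
	\end{equation}
\end{corollary}
\begin{proof}
	Let $a_{k_0} = X_{k_0}$. On $[0, a_{k_0}]$ we take $r = 1$ and $p = q = 0$, and we consider the solution with
	\[
		Y(a_{k_0}) = \big(0, 1, \eps_{k_0} h_{k_0}^{-1}, 0\big)^t.
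	\]
	Then $F_y(a_{k_0}) > 0$. For $k = k_0, k_0 + 1, \ldots$, we apply Proposition \ref{prop:3} to the vector
	$(-1)^{k - k_0} Y(a_k)$ with
	\[
		a = a_k, \qquad T = X_{k+1} - X_k, \qquad \eps = \eps_k, \qquad h = h_k,
	\]
	and we set $a_{k+1} = b$. By \eqref{eq:25} and the last condition in \eqref{eq:30}, the hypothesis \eqref{eq:23} is
	satisfied at the next step. Since $h_{k+1} \leq \frac{1}{2} h_k$, we have $0 \leq a_k - X_k \leq 2C_0$. Thus the
	coefficients are defined on the whole half-line, they are piecewise smooth, and \eqref{eq:32} follows from \eqref{eq:24}.
	On $[a_k, a_{k+1}]$,
	\[
		|y| \leq C_0 h_k \prod_{j = k_0}^{k-1} (\sigma + C_0 \eps_j),
	\]
	so $y \in L^2(0, \infty)$ by \eqref{eq:31}. Now Lemma \ref{lem:3} provides smooth coefficients with the same bounds.
\end{proof}

\subsection{Choice of the scales}
Both remaining theorems are obtained from Corollary \ref{cor:1}. For the first one, we place the zeros close to the
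borderline $\rho = \beta$ which appeared in the proof of Claim \ref{clm:2}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
	Let $G(x) = x \exp(4\beta \sqrt{\log x})$ for $x \geq 1$. We set
	\[
		t_k = \beta k + \sqrt{k}, \qquad X_k = \exp(t_k^2), \qquad \eps_k = k^{-2}, \qquad
		h_k = \eps_k^{-1} G(X_k)^{-1/2}.
	\]
	Since
	\[
		t_{k+1}^2 - t_k^2 = 2\beta^2 k + 3\beta \sqrt{k} + \calO(1),
	\]
	we have $h_{k+1} / h_k \lesssim e^{-\beta^2 k}$. So we can choose $k_0$ such that \eqref{eq:30} holds and
	$C_0 \eps_k \leq 1$ for all $k \geq k_0$. The sequence $(\eps_k)$ is summable and $\sigma = e^{\beta^2}$, therefore the
	$k$th term of the series \eqref{eq:31} is at most a constant multiple of
	\[
		k^4 \exp\big( t_{k+1}^2 - t_k^2 - 4\beta t_k + 2\beta^2 k \big)
		= k^4 \exp\big( -\beta\sqrt{k} + \calO(1) \big).
	\]
	Hence the series converges, and Corollary \ref{cor:1} applies. The functions $G(x)$ and $x^{-1} G(x)^{3/2}$ are
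	increasing. Thus, for $x \in (a_k, a_{k+1}]$, \eqref{eq:32} gives
	\[
		p(x) \leq C_0 \eps_k x^2 \frac{G(X_k)^{3/2}}{X_k} \leq x G(x)^{3/2}, \qquad\text{and}\qquad
		q(x) \leq C_0 \eps_k^2 G(X_k)^2 \leq G(x)^2.
	\]
	These are the required estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
	Now $\sigma < 1$, so we can fix $\eps \in (0, \eps_0]$ such that $\sigma_1 = \sigma + C_0 \eps < 1$. Let
	$\kappa = \eps / C_0$, and
	\[
		\eps_k = \eps, \qquad h_k = \kappa^k, \qquad X_k = (\kappa^2 \sigma_1)^{-k}, \qquad k \geq 0.
	\]
	Then \eqref{eq:30} holds, and the $k$th term of \eqref{eq:31} is a constant multiple of $\sigma_1^k$. Observe that
	$h_k^{-2} = X_k^{\vartheta}$, where
	\[
		\vartheta = \frac{\log \kappa^2}{\log (\kappa^2 \sigma_1)} \in (0, 1).
	\]
	On $(a_k, a_{k+1}]$ we have $X_k \leq x \lesssim X_k$. Therefore the coefficients given by Corollary \ref{cor:1} satisfy
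	$p(x) = \calO(x^{1 + 3\vartheta/2})$ and $q(x) = \calO(x^{2\vartheta})$, and we may take
	$\mu = 1 + \frac{3}{2} \vartheta$ and $\nu = 2\vartheta$.
\end{proof}

Theorem \ref{thm:A} follows by taking $K = 1$ in Theorem \ref{thm:B}(a) and in Theorem \ref{thm:C}.

\begin{thebibliography}{10}

\bibitem{Atkinson1975}
F.V. Atkinson, \emph{Limit-$n$ criteria of integral type}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{73} (1975), 167--198.

\bibitem{Devinatz1973}
A.~Devinatz, \emph{Positive definite fourth order differential operators}, J. London Math. Soc. (2) \textbf{6} (1973),
412--416.

\bibitem{Eastham1971}
M.S.P. Eastham, \emph{The limit-$2$ case of fourth-order differential equations}, Quart. J. Math. Oxford Ser. (2)
\textbf{22} (1971), 131--134.

\bibitem{Eastham1989}
M.S.P. Eastham, \emph{The asymptotic solution of linear differential systems. Applications of the Levinson theorem},
Clarendon Press, Oxford, 1989.

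\bibitem{Everitt1968}
W.N. Everitt, \emph{Some positive definite differential operators}, J. London Math. Soc. \textbf{43} (1968), 465--473.

\bibitem{Hinton1972}
D.~Hinton, \emph{Limit point criteria for differential equations}, Canad. J. Math. \textbf{24} (1972), 293--305.

\bibitem{Kauffman1976}
R.M. Kauffman, \emph{Disconjugacy and the limit-point condition for fourth-order operators}, Proc. Roy. Soc. Edinburgh
Sect. A (1976).

\bibitem{Kauffman1977}
R.M. Kauffman, \emph{On the limit-$n$ classification of ordinary differential operators with positive coefficients},
Proc. London Math. Soc. (3) \textbf{35} (1977), 496--526.

\bibitem{KRZ1977}
R.M. Kauffman, T.T. Read, and A.~Zettl, \emph{The deficiency index problem for powers of ordinary differential
expressions}, Lecture Notes in Mathematics, vol. 621, Springer-Verlag, Berlin, 1977.

\bibitem{LeightonNehari1958}
W.~Leighton and Z.~Nehari, \emph{On the oscillation of solutions of self-adjoint linear differential equations of the
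fourth order}, Trans. Amer. Math. Soc. \textbf{89} (1958), 325--377.

\bibitem{Naimark1968}
M.A. Naimark, \emph{Linear differential operators. Part II: Linear differential operators in Hilbert space}, Frederick
Ungar, New York, 1968.

\bibitem{Schultze1992}
B.~Schultze, \emph{On singular differential operators with positive coefficients}, Proc. Roy. Soc. Edinburgh Sect. A
\textbf{120} (1992), 361--365.

\bibitem{Weidmann1987}
J.~Weidmann, \emph{Spectral theory of ordinary differential operators}, Lecture Notes in Mathematics, vol. 1258,
Springer-Verlag, Berlin, 1987.

\bibitem{Weyl1910}
H.~Weyl, \emph{\"Uber gew\"ohnliche Differentialgleichungen mit Singularit\"aten und die zugeh\"origen Entwicklungen
willk\"urlicher Funktionen}, Math. Ann. \textbf{68} (1910), 220--269.

\end{thebibliography}

\end{document}
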